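\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\reg}{reg}

\begin{document}
\title[Stanley--Reisner rings with large multiplicities]
{A short proof that Stanley--Reisner rings with large multiplicities are Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We deduce the two multiplicity criteria of Terai and Yoshida for the
Cohen--Macaulay property from one exact sequence and a direct count of nonfaces.
\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$, and put $V=\{1,\ldots,n\}$ and $S=k[X_1,\ldots,X_n]$.
A \textit{simplicial complex} $\Delta$ on $V$ is a nonempty family of subsets of
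$V$, called \textit{faces}, that is closed under taking subsets. We do not
require all singletons to be faces. The complex is \textit{pure} if its maximal
faces have equal size. Its \textit{Stanley--Reisner ring}
$A=k[\Delta]=S/I_\Delta$ is obtained by setting to zero every monomial whose
support is not a face; the other monomials form a $k$-basis of $A$.
The Krull dimension $d$ of $A$ is the largest size of a face, the codimension is
$c=n-d$, and the \textit{multiplicity} $e(A)$ is the number of faces of size $d$.

Depth is taken with respect to $(X_1,\ldots,X_n)$, so $A$ is Cohen--Macaulay
exactly when $\depth A\ge d$. We shall use the \textit{depth lemma}
\cite[Proposition 1.2.9]{BH}: if $0\to L\to M\to M'\to0$ is an exact sequence of
finitely generated graded $S$-modules, then
\begin{equation}\label{Depth}
 \depth M'\ \ge\ \min\{\depth L-1,\ \depth M\}.
\end{equation}

From \eqref{Depth} alone we derive the following two theorems of Terai and
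Yoshida \cite[Theorems 2.1 and 3.1]{TY}.

\medskip\noindent
\textbf{Theorem \ref{Main1}.}
A Stanley--Reisner ring $A=k[\Delta]$ of codimension $c$ is Cohen--Macaulay
whenever $e(A)\ge\binom nc-c$.

\medskip\noindent
\textbf{Theorem \ref{Main2}.}
A Stanley--Reisner ring $A=k[\Delta]$ of codimension $c$ is Cohen--Macaulay
whenever $\Delta$ is pure and $e(A)\ge\binom nc-2c+1$.

\medskip
The proofs in \cite{TY} separate cases by the initial degree of $I_\Delta$ and
pass to the Alexander dual. There they use a bound on the $a$-invariant, an
induction on dimension with a Mayer--Vietoris sequence, and Hochster's formula.
The simplest earlier proof that we know is due to Dochtermann, Nair, Schweig,
Van Tuyl and Woodroofe \cite{DNSVW}, who show that $\Delta$ is vertex
decomposable, hence shellable, hence Cohen--Macaulay. Their induction needs a
shedding vertex whose link and deletion both inherit the numerical hypothesis.
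They obtain one from a double counting lemma, an analysis of small nonfaces and
of links, and a criterion for shedding, and they treat several boundary cases
separately. Our proof needs no links, deletions, homology or duality, and it has
no base cases. It does not give the stronger conclusion of vertex
decomposability.

The case $d=2$ shows the idea. A disconnected graph without isolated vertices
can be enlarged to a union of two disjoint simplices, each with at least two
vertices. If these have $p$ and $q+1$ vertices, then $p+pq\ge 2c$ edges are
missing. In general, we add simplices with more than $d$ vertices to a
non-Cohen--Macaulay complex for as long as the depth stays below $d$. The
resulting complex has an exchange property (Lemma \ref{Key}) which allows the
same count.

Some of the ingredients have precedents. An extremal counterexample without free
faces appears, on the dual side, in the proof of \cite[Theorem 3.4]{TY}. The
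enlargement step in Lemma \ref{Key} is Alexander dual to an elementary
$(c-1)$-collapse in the sense of Wegner \cite{We}; see \cite{BF} for the
relation of such collapses to free resolutions. Algebraically it is one step of
a prime filtration of $I_\Delta$, and bounding depth by prime filtrations is
standard \cite[Section 1]{HVZ}. What we add is the observation that the exchange
property produces $2c$ missing faces directly, so that no induction on the
dimension is needed.

The Alexander dual forms of the theorems are recovered in Corollary \ref{Dual}.
The final section illustrates the enlargement and shows that the counts are
sharp.

\section{Complexes $\Delta$ with $g(\Delta)\le c$}

Let $\Delta$, $A$, $d$ and $c$ be as above. We write $F+i$ for $F\cup\{i\}$,
$F-i$ for $F\setminus\{i\}$, and $2^B$ for the simplex consisting of all subsets
of $B$.

A \textit{gap} of a complex $\Gamma\supseteq\Delta$ on $V$ is a $d$-subset of
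$V$ that is not a face of $\Gamma$. Here $d$ always means $\dim k[\Delta]$, even
if $\Gamma$ has larger faces. (The gaps of $\Delta$ are the antifacets of
\cite{DNSVW}.) If $g(\Gamma)$ denotes the number of gaps, then
\begin{equation}\label{Gaps}
 g(\Gamma)\ \le\ g(\Delta)\ =\ \binom nc-e(A).
\end{equation}

\begin{thm}[Terai--Yoshida]\label{Main1}
A Stanley--Reisner ring $A=k[\Delta]$ of codimension $c$ is Cohen--Macaulay
whenever $e(A)\ge\binom nc-c$.
\end{thm}

Both theorems rest on the next lemma. By an \textit{enlargement} of $\Delta$ we
mean a complex $\Delta\cup2^{B_1}\cup\cdots\cup2^{B_r}$ on $V$, where $r\ge0$
and $|B_i|>d$ for all $i$.

\begin{lemma}\label{Key}
If $A$ is not Cohen--Macaulay, then $\Delta$ has an enlargement $\Gamma$ which
has at least one gap and satisfies the following exchange property:
\begin{enumerate}
\item[(E)] if $N\subseteq B\subseteq V$, $N\notin\Gamma$ and $|B|>d$, then
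$B-u\notin\Gamma$ for some $u\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the enlargements $\Gamma$ with $\depth k[\Gamma]<d$, of which $\Delta$ is
one, choose one that is maximal under inclusion.

Suppose that (E) fails for $N\subseteq B$, so that $B-u\in\Gamma$ for all
$u\in N$. Then a subset of $B$ is a nonface of $\Gamma$ if and only if it
contains $N$. Put $\Gamma'=\Gamma\cup2^B$. The kernel of the surjection
$k[\Gamma']\to k[\Gamma]$ has as a basis the monomials whose support contains
$N$ and is contained in $B$. These are the products of $\prod_{i\in N}X_i$ with
the monomials in the variables $X_i$, $i\in B$, and they are annihilated by each
$X_j$ with $j\notin B$. So, up to a shift of degrees, we have an exact sequence
\[
 0\longrightarrow S/(X_j: j\notin B)\longrightarrow k[\Gamma']
 \longrightarrow k[\Gamma]\longrightarrow0 .
\]
The left term has depth $|B|\ge d+1$. The middle term has depth at least $d$, by
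the maximality of $\Gamma$. Now \eqref{Depth} gives $\depth k[\Gamma]\ge d$, a
contradiction. Hence (E) holds.

Since $\depth S=n\ge d$, we have $\Gamma\ne2^V$. A minimal nonface $N$ of
$\Gamma$ has at most $d$ elements, for otherwise (E) with $B=N$ would give a
smaller nonface. Any $d$-set containing $N$ is a gap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Suppose that $A$ is not Cohen--Macaulay. Take $\Gamma$ as in Lemma \ref{Key},
and let $N$ be a gap of $\Gamma$. For each of the $c$ elements
$j\in V\setminus N$, property (E) gives a gap $N+j-u$ with $u\in N$. Its only
element outside $N$ is $j$, so these gaps differ from each other and from $N$.
Thus $g(\Gamma)\ge c+1$, whereas $g(\Gamma)\le c$ by \eqref{Gaps}.
\end{proof}

\section{Pure complexes $\Delta$ with $g(\Delta)\le 2c-1$}

We keep the notation of Section 2. For pure complexes we count the gaps around a
set of size $d-1$ instead of a set of size $d$.

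\begin{thm}[Terai--Yoshida]\label{Main2}
A Stanley--Reisner ring $A=k[\Delta]$ of codimension $c$ is Cohen--Macaulay
whenever $\Delta$ is pure and $e(A)\ge\binom nc-2c+1$.
\end{thm}

\begin{proof}
Suppose that $A$ is not Cohen--Macaulay, and take $\Gamma$ as in Lemma
\ref{Key}. In view of \eqref{Gaps}, it suffices to show that $g(\Gamma)\ge2c$.

Let $N$ be a gap of $\Gamma$. Since $\Delta$ has a face of size $d$, there is
some $v\in V\setminus N$. By (E), $N+v-u$ is a gap for some $u\in N$. Put
$R=N-u$, and divide the $c+1$ elements of $V\setminus R$ into
\[
 P=\{i\in V\setminus R: R+i\notin\Gamma\},\qquad
 Q=\{j\in V\setminus R: R+j\in\Gamma\}.
\]
Put $p=|P|$ and $q=|Q|$. Then $p+q=c+1$, and $p\ge2$ because $u,v\in P$.

Exactly $p$ gaps contain $R$. Call a $2$-subset $\{i,j\}$ of $V\setminus R$
\textit{marked} if $R+i+j-w$ is a gap for some $w\in R$. Such a gap does not
contain $R$, and its part outside $R$ is $\{i,j\}$. Therefore
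\[
 g(\Gamma)\ \ge\ p+(\text{the number of marked pairs}).
\]

\textit{Case 1: $q\ge1$.}
Let $i\in P$ and $j\in Q$. Applying (E) to $R+i\subseteq R+i+j$, we find
$w\in R+i$ such that $R+i+j-w$ is a gap. We have $w\ne i$, since $R+j\in\Gamma$.
So $\{i,j\}$ is marked, and
\[
 g(\Gamma)\ \ge\ p+pq\ =\ 2c+(p-2)(q-1)\ \ge\ 2c .
\]

\textit{Case 2: $q=0$.}
As $\Delta$ is pure, every face of its enlargement $\Gamma$ lies in a face of
size at least $d$. So $q=0$ forces $R\notin\Gamma$. Applying (E) to
$R\subseteq R+i+j$ shows that every pair is marked, and
\[
 g(\Gamma)\ \ge\ (c+1)+\binom{c+1}{2}\ >\ 2c . \qedhere
\]
\end{proof}

This completes the proof of both theorems. Their dual forms
\cite[Theorems 2.7 and 3.3]{TY} now follow by a standard translation. We write
$\indeg A$ for the least degree of a generator of $I_\Delta$.

\begin{cor}[Alexander dual versions]\label{Dual}
Let $A=k[\Delta]$ satisfy $\dim A=\indeg A=d\ge2$. Assume either that
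$e(A)\le d$, or that $I_\Delta$ is generated in degree $d$ and $e(A)\le2d-1$.
Then $I_\Delta$ has a $d$-linear resolution, and the $a$-invariant $a(A)$ is
negative.
\end{cor}

\begin{proof}
Let $\Delta^*=\{V\setminus F: F\subseteq V,\ F\notin\Delta\}$. The maximal faces
of $\Delta^*$ are the complements of the minimal nonfaces of $\Delta$. Hence
$k[\Delta^*]$ has codimension $d$, and $\Delta^*$ is pure if $I_\Delta$ is
generated in degree $d$. Moreover $e(k[\Delta^*])=\binom nd-e(A)$. So
$k[\Delta^*]$ is Cohen--Macaulay by Theorem \ref{Main1} or Theorem \ref{Main2}.
By the Eagon--Reiner theorem \cite[Theorem 3]{ER}, this holds if and only if
$I_\Delta$ has a linear resolution. Finally, $a(A)+d\le\reg A=d-1$.
\end{proof}

\section{Examples}

The first example shows the exact sequence of Lemma \ref{Key} at work.

\begin{exam}
Let $\Delta$ be the path with edges $12$, $23$, $34$. Then $d=c=2$, and there
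are $2c-1=3$ gaps, namely $13$, $24$ and $14$. Property (E) fails for
$(N,B)=(13,123)$. After adding the simplex on $123$, it fails for $(24,234)$.
After adding the simplex on $234$, it fails for $(14,1234)$, and adding this
last simplex gives $2^V$. Starting from $\depth S=4$, three applications of
\eqref{Depth} give $\depth k[\Delta]\ge2$.
\end{exam}

The second example shows that neither theorem can be improved. Its case $t=2$ is
\cite[Example 4.1]{DNSVW}.

\begin{exam}
Let $c,d\ge2$ and $1\le t\le c$. Partition a set $V$ of size $c+d$ into sets
$W$, $T$, $T'$ of sizes $d-2$, $t$, $c+2-t$. Let $\Delta$ consist of all subsets
of $V$ of size at most $d$, except the sets $W+i+j$ with $i\in T$ and $j\in T'$.
Then $\dim k[\Delta]=d$ and $g(\Delta)=t(c+2-t)$.

The link of $W$ is the disjoint union of the complete graphs on $T$ and $T'$. By
Reisner's criterion \cite[Corollary 5.3.9]{BH}, every link of positive dimension
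in a Cohen--Macaulay complex is connected. So $k[\Delta]$ is not
Cohen--Macaulay.

For $t=1$ there are $c+1$ gaps, so Theorem \ref{Main1} is sharp. For $t\ge2$,
each $(d-1)$-set lies in at most $c$ gaps. Since it lies in $c+1$ sets of size
$d$, one of these is a face, and thus $\Delta$ is pure. The number of gaps is
then the number $p+pq$ of Case 1, with $p=t$. It equals $2c$ for $t=2$, so
Theorem \ref{Main2} is sharp as well.
\end{exam}

\end{document}
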